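\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Independence of Dedekind sums]{Independence of Dedekind sums and modular symbols modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a large power of a fixed prime, and let $R_1,\dots,R_k$ be rational or $p$-adic analytic functions. Under a condition on their derivatives, we show that Dedekind sums (classical or newform) and modular symbols at the fractions $R_1(t)/q,\dots,R_k(t)/q$ are asymptotically independent, with explicit Cauchy and Gaussian laws. For classical Dedekind sums and rational functions over $\Q$, the condition is also necessary.
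\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and statement of results}
Let $\chi_1,\chi_2$ be primitive characters of conductors $q_1,q_2>1$ and of equal parity. With $e(x)=e^{2\pi ix}$, put
\[
f_{\chi_1,\chi_2}(z)=\sum_{k,l\ge1}\frac{\chi_1(l)\overline{\chi_2}(k)}{l}e(klz).
\]
Stucker, Vennos and Young \cite{SVY} attach to $\gamma=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})\in\Gamma_0(q_1q_2)$ the \emph{newform Dedekind sum}
\begin{equation}\label{eq:S}
S_{\chi_1,\chi_2}(a,c)=\frac{\tau(\overline{\chi_1})}{\pi i}\bigl(f_{\chi_1,\chi_2}(\gamma z)-\psi(d)f_{\chi_1,\chi_2}(z)\bigr),\qquad\psi=\chi_1\overline{\chi_2},
\end{equation}
where $\tau$ is the Gauss sum. It is a period of a weight $2$ Eisenstein series, as is the classical Dedekind sum $s(a,c)$. The cuspidal counterpart is the modular symbol $\langle x\rangle_f=2\pi i\int_{i\infty}^xf(z)\,dz$ of a newform $f\in S_2(\Gamma_0(N))$.

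The cocycle relation and the Hecke operators tie together the values of these functions at different numerators. We ask whether an algebraic relation between numerators can cause any other dependence.

Fix a prime $p$, and write
\[
q=p^n,\qquad \ell=\log q,\qquad n\to\infty.
\]
For $b\in\Z_p$, the fraction $b/q$ is defined modulo $1$. Let $\cA$ be the ring of power series over $\Z_p$ whose coefficients tend to $0$. The variable $t\in\Z_p$ is always distributed by Haar measure. Any rational or algebraic function that is analytic at $t_0$, with a unit value there, becomes a unit of $\cA$ after a substitution $t\mapsto t_0+p^mt$.

\begin{defi}
Two nonconstant series $g,h\in\cA$ are \emph{unrelated} if $g'/h'$ is nonconstant or is an irrational algebraic number. A tuple $(R_1,\dots,R_k)$ of nonconstant units of $\cA$ is \emph{admissible} if the $2k$ series $R_\nu$, $1/R_\nu$ are pairwise unrelated.
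\end{defi}

If $\kappa(a,c)$ is a function of coprime pairs that depends only on $(a,c)$ modulo $N$, let $\av\kappa$ be its mean over the classes with $\gcd(a,c,N)=1$. With $\chi_1(x)=0$ for $x\notin\Z$, set
\begin{equation}\label{eq:kappa}
\kappa_{\chi_1,\chi_2}(a,c)=-\frac{q_2\tau(\overline{\chi_1})\tau(\overline{\chi_2})L(2,\chi_1\chi_2)}{2\pi^2}\,\chi_2(a)\chi_1(c/q_2).
\end{equation}
A \emph{normalized symbol} is one of the following functions $X$ of $b\in\Z_p^\times$, listed with its \emph{exponent} $\Lambda$:
\begin{align*}
&\text{(a)}& X(b)&=S_{\chi_1,\chi_2}(a,Mq)/\ell,&\Lambda(w)&=\tfrac6\pi\av|\re(w\kappa_{\chi_1,\chi_2})|;\\
&\text{(b)}& X(b)&=s(b,q)/\ell,&\Lambda(w)&=|\re w|/2\pi;\\
&\text{(c)}& X(b)&=\langle b/q\rangle_f/\sqrt\ell,&\Lambda(w)&=8\pi^2\|f\|^2|w|^2.
\end{align*}
In (a), $M$ is the part of $q_1q_2$ prime to $p$, and $a\equiv b\pmod q$ lies in a fixed reduced class modulo $M$. In (c), $\|f\|^2$ is the mean of $y^2|f|^2$ over $\Gamma_0(N)\backslash\mathbb H$. The function $e^{-\Lambda}$ is the characteristic function of a Cauchy law in cases (a) and (b), and of a complex Gaussian in case (c).

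Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(R_1,\dots,R_k)$ be admissible, and let $X_1,\dots,X_k$ be normalized symbols with exponents $\Lambda_1,\dots,\Lambda_k$. Then the variables $X_\nu(R_\nu(t))$ are asymptotically independent. Precisely, for all $w_1,\dots,w_k\in\mathbb C$,
\[
\lim_{n\to\infty}\int_{\Z_p}\exp\Bigl(i\re\sum_{\nu=1}^kw_\nu X_\nu(R_\nu(t))\Bigr)dt=\prod_{\nu=1}^ke^{-\Lambda_\nu(w_\nu)}.
\]
\end{theorem}

For example, if $a$ is a random unit modulo $q$, then $s(a,q),s(a^2,q),\dots,s(a^k,q)$ are asymptotically independent. Up to scaling, these are the serial correlations of the generator $x\mapsto ax \bmod q$; see \cite[\S3.3.3]{Knuth}. The same holds for the modular symbols at $a/q,a^2/q,\dots,a^k/q$.

For classical Dedekind sums and rational functions over $\Q$, our second result answers the question above completely.

\begin{theorem}\label{thm:iff}
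Let $R_1,\dots,R_k\in\Q(t)$ be nonconstant units of $\cA$. The variables $s(R_\nu(t),q)/\ell$ are asymptotically independent if and only if there is no identity
\begin{equation}\label{eq:relation}
R_\mu^{\pm1}=rR_\nu^{\pm1}+\beta\qquad(\mu\ne\nu,\quad r,\beta\in\Q),
\end{equation}
the two signs being chosen independently.
\end{theorem}

Limit laws for a single symbol have a long history. With an average over denominators, the Cauchy law for $s(a,c)$ is due to Vardi \cite{Vardi}, and the Gaussian law for modular symbols to Petridis and Risager \cite{PR}; see also \cite{GL,BD}. The average was recently removed by El-Baz, Str\"ombergsson and Wu \cite{ESW} for $s(a,c)$, and by Kim and Lee \cite{KL} for modular symbols, the latter settling a conjecture of Mazur and Rubin \cite{MR}. These two papers treat one fraction and every denominator. We treat any number of fractions, but only powers of a fixed prime. Blomer and Michel \cite{BM} study pairs $a/q$, $ba/q$ on a single horocycle.

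As in \cite{ESW,KL}, we cut each symbol into two halves, governed by $a/q$ and $\overline a/q$, and discard a short middle portion. In those papers the two halves are separated by a bilinear estimate for Kloosterman sums, which goes back to Shkredov \cite{Shkredov} and rests on expansion in $SL_2(\Z/q\Z)$. Here there are $2k$ halves, and the maps between them need not lie in $PGL_2$. Equidistribution is not available either: each half can distinguish nearly $q$ values, while $t$ takes only $q$ values modulo $q$.

The main new step is the multilinear estimate of Proposition \ref{prop:multi}. Each half is almost invariant under a $p$-adic flow, and commutators of these flows shrink $p$-adically. A repeated Cauchy--Schwarz argument therefore terminates. The induction is modelled on Bergelson's \cite{Bergelson}, and it ends with a box average in the sense of Gowers \cite{Gowers}. We evaluate that average with three older devices: modular forms of small real weight \cite{Vardi}, Green's identity for Bloch functions \cite{Makarov}, and Ratner's theorem for translates along a closed horocycle \cite{MS}.

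In Section \ref{sec:iwasawa} we describe a question from Iwasawa theory that the method leaves open.

\subsection{Notation}
Implied constants may depend on everything that is fixed as $n\to\infty$. We write $z=x+iy$, $\|x\|$ for the distance from $x$ to $\Z$, and $V(F)$ for the total variation of a function on $\R/\Z$ or around the cycle $\Z/m\Z$. The $p$-adic valuation is $v$, and for $g\in\cA$ we let $v(g)$ be the least valuation of a coefficient. A nonzero element of $\cA$ has finitely many zeros in $\Z_p$.

\section{Basic properties of Eichler integrals}
Let $\hgt(z)=\max y/|cz-a|^2$, the maximum being over coprime pairs $(a,c)$. Then $\hgt(z)\ge\sqrt3/2$, the function $\log\hgt$ is $1$-Lipschitz for the hyperbolic distance, and $\hgt(z)\le1/y$ when $y\le1$.

Suppose $y\le1\le Y$ and put $C=(Yy)^{-1/2}$. The set $\mathcal S=\{x\in\R/\Z:\hgt(x+iy)>Y\}$ is a disjoint union of intervals centred at the reduced fractions $a/c$ with $c<C$. The length of such an interval depends only on $c$ and is at most $2/(YCc)$. Hence
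\begin{equation}\label{eq:tail}
\operatorname{meas}\mathcal S\le2/Y.
\end{equation}

By an \emph{Eichler integral} we mean a function $I(z)=\sum_{m\ge1}c_me(mz)$ such that $I'$ differs by a constant from some $f\in M_2(\Gamma_1(N))+\R E_2$. Here $E_2=1-24e(z)-\cdots$, so that $E_2^*=E_2-3/(\pi y)$ transforms with weight $2$. For $\gamma=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})\in SL_2(\Z)$ put
\[
\kappa_I(a,c)=\lim_{z\to i\infty}(cz+d)^{-2}f(\gamma z).
\]
This is an even, $\Gamma_1(N)$-invariant function of $(a,c)$. By the residue theorem, $\av\kappa_I$ is the coefficient of $E_2$ in $f$. We call $I$ \emph{cuspidal} if $\kappa_I=0$, that is, if $I'$ is a cusp form. Define
\[
(\ell_I,\sigma(I))=\begin{cases}(\sqrt\ell,\ \|I'\|^2)&\text{if $I$ is cuspidal},\\[2pt](\ell,\ \frac3\pi\av|\re\kappa_I|)&\text{otherwise},\end{cases}
\]
where $\|I'\|^2$ is the mean of $y^2|I'|^2$ over $\Gamma_1(N)\backslash\mathbb H$. For $0\le\theta\le1$ let
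\[
U_\theta(x)=\exp\bigl(i\re I(x+iq^{-\theta})/\ell_I\bigr).
\]
Note that $U_0\to1$ uniformly.

\begin{lemma}\label{lem:basic}
We have $V(U_\theta)\ll q^\theta$. If $z,z'$ are at hyperbolic distance $d$, then
\begin{equation}\label{eq:near}
I(z)-I(z')\ll e^d\hgt(z).
\end{equation}
\end{lemma}
\begin{proof}
The expansions at the cusps give $y|I'(z)|\ll\hgt(z)$, and $y|I'(z)|\ll1$ if $I$ is cuspidal. Integrating along a geodesic gives \eqref{eq:near}. By \eqref{eq:tail} we have $\int_0^1\hgt(x+iy)\,dx\ll\ell$ for $1/q\le y\le1$, which gives the first claim.
\end{proof}

We need the Kronecker limit formula at all cusps at once (compare \cite{Goldstein}). Let $\rho$ be a real, even, $\Gamma_1(N)$-invariant function of coprime pairs, and put $k_\rho=\frac3\pi\av\rho$. For each $z$ choose a pair $(a,c)$ attaining $\hgt(z)$, and write $\rho(z)=\rho(a,c)$.

\begin{lemma}\label{lem:kronecker}
There is an Eichler integral $J_\rho$, linear in $\rho$, with $\kappa_{J_\rho}=\rho$, such that for $y\le1$
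\begin{align}
\im J_\rho(z)&=\rho(z)\hgt(z)+k_\rho\log\bigl(y/\hgt(z)\bigr)+O(1),\label{eq:imJ}\\
y|J_\rho'(z)|&\ll1+|\rho(z)|\hgt(z).\label{eq:dJ}
\end{align}
\end{lemma}
\begin{proof}
Consider the Eisenstein series
\[
E_\rho(z,s)=\frac12\sum_{(a,c)=1}\frac{\rho(a,c)y^s}{|cz-a|^{2s}}.
\]
We use its continuation and Fourier expansion \cite[Chapters 3 and 6]{Iwaniec}. Near $s=1$ it equals $k_\rho/(s-1)+E^0_\rho(z)+O(s-1)$. The function $E^0_\rho$ is real and $\Gamma_1(N)$-invariant, and $y^2\Delta E_\rho^0=k_\rho$, where $\Delta=\partial_x^2+\partial_y^2$. If $\gamma$ has first column $(a,c)$, then
\[
E^0_\rho(\gamma z)=\rho(a,c)y-k_\rho\log y+\text{const}+(\text{a Fourier series decaying exponentially in }y).
\]
Thus $E^0_\rho+k_\rho\log y-\rho(1,0)y$ is harmonic, periodic and bounded at $i\infty$. Up to a constant it is $\im J_\rho$ for a series $J_\rho=\sum_{m\ge1}c_me(mz)$, and
\begin{equation}\label{eq:Jprime}
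J_\rho'+\rho(1,0)=2i\,\partial_zE_\rho^0+k_\rho/y.
\end{equation}
Subtracting $(\av\rho)E_2$ leaves $2i\,\partial_zE^0_\rho-(\av\rho)E_2^*$, which lies in $M_2(\Gamma_1(N))$. The remaining claims follow from the expansion of $E_\rho^0(\gamma z)$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $I$ be an Eichler integral and $\rho=\re\kappa_I$. For $x$ uniform modulo $1$ and $1/q\le y\le1$, we have $\re(I-J_\rho)(x+iy)=o(\ell)$ in probability.
\end{lemma}
\begin{proof}
Put $\rho'=\im\kappa_I$. Then $\av\rho'=0$, and $I_0=I-J_\rho-iJ_{\rho'}$ is cuspidal. By \eqref{eq:imJ}, $\re(iJ_{\rho'})\ll\hgt(z)$, which is bounded in probability. If $c_m$ are the coefficients of $I_0$, then $y|I_0'|\ll1$ and Parseval's identity give $\sum_{B\le m<2B}|c_m|^2\ll1$ for all $B$. Hence $\int_0^1|I_0(x+iy)|^2dx\ll\ell$.
\end{proof}

\noindent\textbf{Remark.} The function $I=\tau(\overline{\chi_1})f_{\chi_1,\chi_2}/\pi i$ is an Eichler integral with $\kappa_I=\kappa_{\chi_1,\chi_2}$. Indeed, extend $E_\rho$ and $J_\rho$ linearly to complex $\rho$, and take $\rho(a,c)=\chi_2(-a)\chi_1(c/q_2)$. By \cite[\S1]{SVY},
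\[
\frac{q_2^2L(2,\chi_1\chi_2)}{\pi\tau(\chi_2)}E_\rho(z,1)=f_{\chi_1,\chi_2}(z)+\chi_2(-1)\overline{f_{\overline{\chi_1},\overline{\chi_2}}(z)}.
\]
Now apply $2i\,\partial_z$, and use \eqref{eq:Jprime} and $\tau(\chi_2)\tau(\overline{\chi_2})=\chi_2(-1)q_2$.

\section{A multilinear estimate}
Given real $\alpha_1,\dots,\alpha_r$ and an integer $H\ge1$, choose $h_{\nu,0},h_{\nu,1}$ $(1\le\nu\le r)$ independently and uniformly from $\{1,\dots,H\}$. For $\omega\in\{0,1\}^r$ put $\xi_\omega=\sum_\nu h_{\nu,\omega_\nu}\alpha_\nu$. With $\mathcal C$ denoting complex conjugation, the \emph{box average} of a function $F$ on $\R/\Z$ is
\[
\square(F)=\E\int_0^1\prod_{\omega\in\{0,1\}^r}\mathcal C^{|\omega|}F(x+\xi_\omega)\,dx.
\]
For $r=0$ this is $\int F$. A function $F$ depending on $n$ is called \emph{$\theta$-uniform} if, for each fixed $r\ge0$ and $\delta>0$, we have $\square(F)\to0$ whenever
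\begin{equation}\label{eq:minor}
H\ge q^\delta,\qquad H\|b\alpha_\nu\|\ge q^{\delta-\theta}\quad(1\le b\le q^\delta,\ 1\le\nu\le r).
\end{equation}

\begin{prop}\label{prop:multi}
Let $g_0,\dots,g_k\in\cA$ be nonconstant, with $g_0$ unrelated to each of the others, and let $0<\eps<1/2$. There is $\delta>0$ with the following property. Let $0\le\theta\le1-\eps$, and let $F_0,\dots,F_k$ be functions on $\R/\Z$ with $|F_\nu|\le1$ and $V(F_\nu)\ll q^{\theta+\delta}$. If $F_0$ is $\theta$-uniform, then
\begin{equation}\label{eq:multi}
\int_{\Z_p}\prod_{\nu=0}^kF_\nu\bigl(g_\nu(t)/q\bigr)\,dt\longrightarrow0.
\end{equation}
\end{prop}

We use the parameters
\[
j=\lfloor\eps n/10\rfloor,\quad P=p^j,\quad n'=n-j,\quad q'=p^{n'},\quad m=n'-5j,\quad K=\lceil20/\eps\rceil,\quad Q=q^{4\delta},
\]
with $\delta\le\eps/(100K)$. For large $n$ we have $Kj\ge n$ and $Q^2=o(P^{1/K})$. Suppose that the integral in \eqref{eq:multi} is $\gg1$ in absolute value for infinitely many $n$. We restrict to these $n$, and pass to further subsequences when convenient.

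\subsection{A group of flows}
Let $\cG$ consist of the series $\sum c_lt^l$ with $c_0\in\Z_p$, $c_1\in\Z_p^\times$ and $P^{l-1}\mid c_l$ for $l\ge2$. These are the series $P^{-1}g(Pt)$ with $g\in\Z_p[[t]]$, $P\mid g(0)$ and $g'(0)$ a unit. So $\cG$ is a group under composition, which we write as a product. Its elements are isometries of $\Z_p$, and modulo $q'$ they are polynomials of degree at most $K$. Define
\[
D(G_1,G_2)=v\bigl((G_1G_2^{-1})''\bigr).
\]
By the chain rule, each set $\{G:v(G'')\ge l\}$ is a subgroup. Hence $D$ is symmetric and
\[
D(G_1,G_3)\ge\min\bigl(D(G_1,G_2),D(G_2,G_3)\bigr).
\]

\begin{lemma}\label{lem:flow}
Let $G,G_*\in\cG$ and $P\mid h$, and put $T_h(t)=G_*^{-1}(G_*(t)+h)$. Then:
\begin{enumerate}
\item $v(T_h'-1)=v(h)+v(G_*'')$;
\item $D(GT_h,G)\ge D(G,G_*)+j$ and $D(GT_h,G_*)=D(G,G_*)$;
\item if $D(G,G_*)\ge n'$, then $GT_h-G$ is constant modulo $q'$.
\end{enumerate}
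\end{lemma}
\begin{proof}
For $g\in\cG$, the derivative of $g(g^{-1}(\cdot)+h)$ at $g(u)$ is $g'(u+h)/g'(u)$. By Taylor's formula, $v(g'(\cdot+h)-g')=v(h)+v(g'')$. Taking $g=G_*^{-1}$ gives (1). Taking $g=GG_*^{-1}$ gives the first part of (2), and the second part follows from $GT_hG_*^{-1}=g(\cdot+h)$.

In (3), the coefficients of $g=GG_*^{-1}$ satisfy $q'\mid l(l-1)c_l$ for all $l$, and $q'\mid c_l$ for $l>K$. So $q'\mid hc_l$ for all $l\ge2$ once $n$ is large, and $g(u+h)\equiv g(u)+c_1h\pmod{q'}$.
\end{proof}

Call $G\in\cG$ \emph{degenerate} if $v(bG'-a)\ge m$ for some nonzero integers $a,b$ with $|a|,|b|\le Q$.

We now restrict \eqref{eq:multi} to a small disc. For a large fixed $E$, all $t_0$ outside a set of small measure satisfy $v(g_\nu'(t_0))\le E$ for all $\nu$, and $v((g_\nu'/g_0')'(t_0))\le E$ whenever $g_\nu'/g_0'$ is nonconstant. Choose such a $t_0$ for which the mean of the integrand over $t_0+p^EP\Z_p$ is $\gg1$ in absolute value. With $e_\nu=E+v(g'_\nu(t_0))$, we have
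\[
g_\nu(t_0+p^EPt)=g_\nu(t_0)+p^{e_\nu}P\,\tilde g_\nu(t),\qquad\tilde g_\nu\in\cG.
\]
Put $G_\nu=\tilde g_\nu\tilde g_0^{-1}$ and $\Phi_\nu(u)=F_\nu(g_\nu(t_0)/q+p^{e_\nu}u/q')$.

For $\nu\ge1$ the map $G_\nu$ is not degenerate. If $g_\nu'/g_0'$ is nonconstant, then $v(G_\nu'')\le j+O(1)$, whereas a degenerate $G$ has $v(G'')\ge m-j\ge n/2$. Otherwise $G_\nu'$ is one of finitely many irrational algebraic numbers, and Liouville's inequality gives $v(bG_\nu'-a)\ll\log Q$. This is less than $m$ if $\delta$ is small enough in terms of the degrees of these numbers. That fixes $\delta$.

From now on $\Phi_0$ stays fixed. A \emph{system} is a list of boundedly many pairs $(\Phi_\nu,G_\nu)$, $\nu\ge1$, called its \emph{members}, such that $G_\nu\in\cG$ is not degenerate, $\Phi_\nu$ is a function on $\Z/q'\Z$ with $|\Phi_\nu|\le1$ and $V(\Phi_\nu)\ll q^{\theta+\delta}$, and
\begin{equation}\label{eq:system}
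\Bigl|\int_{\Z_p}\Phi_0(t)\prod_{\nu\ge1}\Phi_\nu(G_\nu t)\,dt\Bigr|\gg1.
\end{equation}
We have just constructed a system.

\subsection{Removing the nonlinear maps}
For $0\le l\le K$, an \emph{$l$-ball} is an equivalence class in $\cG$ for the relation $D\ge n'-lj$. The only $K$-ball is $\cG$. Let $B_l$ be the $l$-ball containing the identity. After passing to a subsequence, the way in which the members of a system and the identity are grouped into balls does not depend on $n$.

\begin{lemma}\label{lem:step}
Let $(\Phi_*,G_*)$ be a member of a system, with $G_*\notin B_7$. For some multiple $h$ of $P$, the following operation gives a system: delete $(\Phi_*,G_*)$, and add $(\overline{\Phi_0},T_h)$ together with $(\overline\Phi,GT_h)$ for each remaining member $(\Phi,G)$.
\end{lemma}
\begin{proof}
Write the integrand in \eqref{eq:system} as $\Phi_*(G_*t)W(t)$, and substitute $T_{Ps}t$ for $t$, where $1\le s\le P$. The first factor changes by $O(P^2q^{\theta+\delta}/q')=o(1)$ in $L^1$. Averaging over $s$ and applying Cauchy--Schwarz, we get
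\[
\frac1{P^2}\sum_{s,s'\le P}\int W(t)\overline{W(T_{P(s-s')}t)}\,dt\gg1.
\]
So a positive proportion of the integrals are $\gg1$ in absolute value. It remains to show that, for given $G\in\cG$ and $s'$, the map $GT_{P(s-s')}$ is degenerate for only $o(P)$ values of $s$.

Suppose it is degenerate for $s_1$ and $s_2$, with integers $(a_1,b_1)$ and $(a_2,b_2)$. The chain rule gives
\[
b_1a_2\,T'_{P(s_1-s_2)}\equiv a_1b_2\pmod{p^m}.
\]
Since $T'_{P(s_1-s_2)}\equiv1\pmod P$ and $2Q^2<P$, we have $b_1a_2=a_1b_2$. This integer has valuation at most $j/2$. By Lemma \ref{lem:flow}(1),
\[
j+v(s_1-s_2)+v(G_*'')\ge m-j/2.
\]
As $G_*\notin B_7$, we have $v(G_*'')<m-2j$. Therefore $v(s_1-s_2)>j/2$, which suffices.
\end{proof}

We call this operation a \emph{step at $G_*$}, and call $G$ the \emph{parent} of $GT_h$. The parent of $T_h$ is the identity. If $G$ lies in the $0$-ball of $G_*$, then by Lemma \ref{lem:flow}(3) the new member can be merged with its parent into one member $(\Phi\,\overline{\Phi(\cdot+c)},G)$. We always do so.

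\begin{lemma}\label{lem:pet}
There is a system all of whose maps lie in $B_7$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:flow}(2), a step at a point of an $l$-ball $B$ has the following properties.
\begin{itemize}
\item[($*$)] A new map lies in $B$ only if its parent does. If $l\ge1$ and the parent lies in $B$, the new map lies in the $(l-1)$-ball of its parent.
\end{itemize}
We claim that an $l$-ball $B$ disjoint from $B_7$ can be emptied of members by finitely many steps at points of $B$. For $l=0$, each step lowers the number of members in $B$ by one. For $l\ge1$, finitely many $(l-1)$-balls in $B$ are occupied. Each can be emptied by induction, and by ($*$) doing so puts no member in an empty $(l-1)$-ball of $B$. This proves the claim.

Now suppose that all the maps lie in $B_l$, with $l\ge8$. Empty in turn the occupied $(l-1)$-balls other than $B_{l-1}$. By ($*$), the only empty $(l-1)$-ball that can acquire a member is $B_{l-1}$. So we reach a system contained in $B_{l-1}$. Descending from $l=K$ proves the lemma.
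\end{proof}

\subsection{Removing the linear maps}
\begin{proof}[Proof of Proposition \ref{prop:multi}]
Take a system as in Lemma \ref{lem:pet}, with $r$ members, and put $q''=q'/P^4=p^{m+j}$. Since $v(G_\nu'')\ge n'-7j$, Taylor's formula gives, for every $t_1\in\Z_p$,
\[
G_\nu(t_1+P^4u)\equiv G_\nu(t_1)+P^4\lambda_\nu u\pmod{q'},\qquad\lambda_\nu=G_\nu'(t_1)\in\Z_p^\times.
\]
We claim that for $t_1$ outside a set of measure $o(1)$,
\begin{equation}\label{eq:slope}
b\lambda_\nu\not\equiv a\pmod{q''}\qquad(0<|a|,|b|\le Q,\ 1\le\nu\le r).
\end{equation}
Indeed, modulo $q'$ the series $bG_\nu'-a$ is a polynomial of degree less than $K$, with a coefficient of valuation less than $m$. Suppose its values are divisible by $p^{m+j}$ on a set of measure $\mu$. That set contains $K$ points at mutual distance $\gg\mu$, and Lagrange interpolation gives $1\ll P^{-1}\mu^{-K}$. The claim follows because $Q^2P^{-1/K}\to0$.

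Choose $t_1$ satisfying \eqref{eq:slope} for which \eqref{eq:system} remains true for the mean over $t_1+P^4\Z_p$. Put $\Psi_\nu(u)=\Phi_\nu(G_\nu(t_1)+P^4u)$, with $G_0$ the identity. Then $V(\Psi_\nu)\ll q^{\theta+\delta}$ and
\[
\Bigl|\frac1{q''}\sum_{u\bmod q''}\Psi_0(u)\prod_{\nu=1}^r\Psi_\nu(\lambda_\nu u)\Bigr|\gg1.
\]
Let $H=\lfloor q''q^{-\theta-2\delta}\rfloor$. Since $q''\ge q^{1-\eps/2}$, we have $H\ge q^\delta$. Replace $u$ by $u+\sum_\nu h_\nu\lambda_\nu^{-1}$ and average over $1\le h_\nu\le H$. Up to an $L^1$ error $O(q^{-\delta})$, the factor $\Psi_\nu$ does not depend on $h_\nu$. So $r$ applications of Cauchy--Schwarz remove $\Psi_1,\dots,\Psi_r$, doubling each $h_\nu$ in turn.

Now $\Psi_0(u)=F_0(\beta+p^{e_0}u/q'')$ for some $\beta$. Since $V(F_0)=o(q'')$, the remaining mean over $u$ is an integral up to $o(1)$. We obtain
\[
|\square(F_0)|\gg1,\qquad\text{with }\alpha_\nu=p^{e_0}\lambda_\nu^{-1}/q''.
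\]
By \eqref{eq:slope}, $\|b\alpha_\nu\|>Q/q''$ for $1\le b\le q^\delta$. Thus \eqref{eq:minor} holds, contradicting the $\theta$-uniformity of $F_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
We first find uniform functions to which Proposition \ref{prop:multi} applies.

\begin{prop}\label{prop:uniform}
Let $I$ be an Eichler integral, fix $0\le\theta<\theta'\le1$, and put $\lambda=e^{-\sigma(I)(\theta'-\theta)}$. Then $U_{\theta'}-\lambda U_\theta$ is $\theta$-uniform, and $\int_0^1U_{\theta'}\overline{U_\theta}\,dx\to\lambda$.
\end{prop}

Until its proof is complete, assume \eqref{eq:minor} and write $\sigma=\sigma(I)$ and $z_\omega=z+\xi_\omega$. The symbols $\E$ and $\mathbb P$ refer to the shifts together with an independent $x$, uniform modulo $1$.

\subsection{Pairs of translates}
\begin{lemma}\label{lem:pair}
For $\omega\ne\omega'$, $1/q\le y\le q^{-\theta}$ and $1\le Y\le\ell$,
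\[
\mathbb P\bigl(\hgt(z_\omega)>Y,\ \hgt(z_{\omega'})>Y\bigr)\ll Y^{-2}.
\]
\end{lemma}
\begin{proof}
Choose $\nu$ with $\omega_\nu\neq\omega'_\nu$ and put $\alpha=\alpha_\nu$. Let $\phi$ be the indicator function of the set $\mathcal S$ in \eqref{eq:tail}; we may assume $C>1$. Averaging over $x$, $h_{\nu,0}$ and $h_{\nu,1}$ bounds the probability by
\[
\sum_{m\in\Z}|\widehat\phi(m)|^2\Bigl|\frac1H\sum_{h\le H}e(hm\alpha)\Bigr|^2.
\]
The term $m=0$ is at most $4/Y^2$. Put $B=q^{\delta/4}$ and $\mathcal B=\{m:\|m\alpha\|\le B/H\}$. By Parseval's identity, the terms $m\notin\mathcal B$ contribute at most $B^{-2}$. For $m\ne0$, the Ramanujan sum to modulus $c$ is at most $\gcd(c,m)$ in size, so
\begin{equation}\label{eq:fourier}
|\widehat\phi(m)|\le\sum_{c<C}\gcd(c,m)\min\Bigl(\frac2{Cc},\frac1{|m|}\Bigr)\ll\ell\,d(m)\min\Bigl(\frac1C,\frac C{|m|}\Bigr),
\end{equation}
where $d(m)$ counts divisors.

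We claim that $\mathcal B\cap[1,M]$ has $O(M/B)$ elements for every $M\ge C^2$. If $\|b\alpha\|>2B/H$ for all $1\le b\le B$, then the elements of $\mathcal B$, which include $0$, are more than $B$ apart, and the claim is clear. Otherwise choose $b\le B$ with $\beta=\|b\alpha\|\le2B/H$. Along a class modulo $b$ the point $m\alpha$ moves in steps of length $\beta$. It visits $[-B/H,B/H]$ at most $O(1+M\beta/b)$ times, for $O(B/(H\beta))$ steps each time. By \eqref{eq:minor}, the total over all classes is
\[
\ll\frac{bB}{H\beta}+\frac{MB}H\le\frac{q^\theta}{B^2}+\frac M{B^3}.
\]
Since $q^\theta\le1/y\le\ell C^2$, the claim follows.

Summing \eqref{eq:fourier} dyadically, the nonzero $m\in\mathcal B$ contribute $q^{o(1)}/B\ll\ell^{-2}$.
\end{proof}

Let $\Gamma$ have finite index in $PSL_2(\Z)$ and contain $z\mapsto z+1$. Let $\mu$ be the Haar probability measure on $\cX=\Gamma\backslash PSL_2(\R)$. The horocycle flow is right multiplication by $n_b=(\begin{smallmatrix}1&b\\0&1\end{smallmatrix})$, and it is mixing. Write $[z]=\Gamma n_x\operatorname{diag}(y^{1/2},y^{-1/2})$, so that $[z]n_b=[z+by]$. We use two known theorems.
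\begin{itemize}
\item (Sarnak \cite{Sarnak}.) As $y\to0$, the law of $[x+iy]$ tends to $\mu$.
\item (Ratner \cite{Ratner}.) An ergodic self-joining of the horocycle flow on $(\cX,\mu)$ either equals $\mu\times\mu$, or is concentrated on the pairs $(\Gamma g,\Gamma\gamma gn_b)$, $g\in PSL_2(\R)$, for some $b\in\R$ and some $\gamma$ in the commensurator $PGL_2^+(\Q)$.
\end{itemize}

\begin{lemma}\label{lem:ratner}
If $\omega\ne\omega'$ and $y\to0$ with $1/q\le y\le q^{-\theta}$, the law of $([z_\omega],[z_{\omega'}])$ tends to $\mu\times\mu$.
\end{lemma}
\begin{proof}
The law is invariant under the diagonal flow and its marginals tend to $\mu$, so every limit point is a self-joining. By Lemma \ref{lem:pair}, such a limit gives mass $O(Y^{-2})$ to the open set $O_Y$ where both heights exceed $Y$. On a joining of Ratner's second kind the two heights have bounded ratio, so $O_Y$ has mass $\gg1/Y$. By Fatou's lemma as $Y\to\infty$, such joinings have weight zero in the ergodic decomposition.
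\end{proof}

\subsection{Products of translates}
For $A\subset\{0,1\}^r$ put $U_{A,\theta}(x)=\prod_{\omega\in A}\mathcal C^{|\omega|}U_\theta(x+\xi_\omega)$.

\begin{lemma}\label{lem:ode}
Let $W$ be a function of $x$, possibly depending on the shifts, with $|W|\le1$ and $V(W)\ll q^\theta$. Then
\[
\E[WU_{A,\theta'}]=\lambda^{|A|}\,\E[WU_{A,\theta}]+o(1).
\]
\end{lemma}
\begin{proof}
Smoothing $W$ at scale $q^{-\theta}/\log\ell$ changes it by $o(1)$ in $L^1$. So we may assume $W'\ll q^\theta\log\ell$ and $W''\ll(q^\theta\log\ell)^2$. We let $y=e^{-u}$ decrease from $y_0=q^{-\theta}(\log\ell)^{-2}$ to $y_1=q^{-\theta'}$. Thus $u$ runs over an interval $[u_0,u_1]$ of length $(\theta'-\theta+o(1))\ell$. By \eqref{eq:near} and \eqref{eq:tail}, replacing the height $q^{-\theta}$ by $y_0$ changes $U_{A,\theta}$ by $o(1)$ in probability.

Let $Z(z)$ be smooth, $1$-periodic and $O(1)$ in this range, and put $\Psi(u)=\E[W(x)Z(x+ie^{-u})]$. Integrating by parts in $x$,
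\begin{equation}\label{eq:green}
(\Psi+\Psi')'=\E[Wy^2\Delta Z]-y^2\,\E[W''Z].
\end{equation}
The last term has $L^1$ norm $O((\log\ell)^{-2})$ on $[u_0,u_1]$. Write $\epsilon_\omega=(-1)^{|\omega|}$. All sums below are over $A$.

\emph{Case 1: $I$ is cuspidal.} Put $I_A(z)=\sum\epsilon_\omega I(z_\omega)$ and $Z=\exp(i\re I_A/\sqrt\ell)$. Then $y|I_A'|\ll1$, so $\Psi'\ll\ell^{-1/2}$, and
\[
y^2\Delta Z=-y^2|I_A'|^2Z/\ell.
\]
We claim that, uniformly in $u$,
\begin{equation}\label{eq:claim}
\E\bigl[WZ\,(y^2|I_A'|^2-|A|\sigma)\bigr]=o(1).
\end{equation}
Fix $B>0$. The function $WZ$ changes by $o(1)$ under $x\mapsto x+by$ with $0\le b\le B$. So the left side of \eqref{eq:claim} is bounded in absolute value by
\begin{equation}\label{eq:localav}
\E\Bigl|\frac1B\int_0^By^2|I_A'(z+by)|^2\,db-|A|\sigma\Bigr|+o(1).
\end{equation}
Take $\Gamma$ to be the image of $\Gamma_1(N)$. The cusp form $I'$ lifts to a bounded continuous function $\varphi$ on $\cX$ with $\varphi([z])=yI'(z)$, $\int\varphi\,d\mu=0$ and $\int|\varphi|^2d\mu=\sigma$. We have
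\[
y^2|I_A'(z+by)|^2=\sum_{\omega,\omega'}\epsilon_\omega\epsilon_{\omega'}\,\varphi([z_\omega]n_b)\,\overline{\varphi([z_{\omega'}]n_b)}.
\]
Apply Sarnak's theorem to the terms $\omega=\omega'$ and Lemma \ref{lem:ratner} to the others. As $n\to\infty$, the upper limit of \eqref{eq:localav} is at most a sum of $L^1$ norms of ergodic averages of $|\varphi|^2-\sigma$ on $\cX$ and of $\varphi\otimes\overline\varphi$ on $\cX^2$. These tend to $0$ as $B\to\infty$, because the flow is mixing. This proves \eqref{eq:claim}.

By \eqref{eq:green}, $(\Psi+\Psi')'=-|A|\sigma\ell^{-1}(\Psi+\Psi')$ up to an error of $L^1$ norm $o(1)$. Hence $\Psi(u_1)=\lambda^{|A|}\Psi(u_0)+o(1)$, as required.

\emph{Case 2: $I$ is not cuspidal.} By Lemma \ref{lem:reduce} we may replace $I$ by $J_\rho$, where $\rho=\re\kappa_I$, keeping the normalization by $\ell$. Note that $k_{|\rho|}=\sigma$. Put
\[
J_\pm(z)=\sum_\omega J_{\max(\pm\epsilon_\omega\rho,\,0)}(z_\omega),\qquad Z=e^{iJ_+/\ell}\,\overline{e^{iJ_-/\ell}}.
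\]
The argument of $Z$ is $\ell^{-1}\sum\epsilon_\omega\re J_\rho(z_\omega)$, and $|Z|=\exp(-\ell^{-1}\sum\im J_{|\rho|}(z_\omega))$. By \eqref{eq:imJ}, we have in probability
\begin{equation}\label{eq:ends}
Z(x+iy_0)=e^{|A|\sigma\theta}U_{A,\theta}+o(1),\qquad Z(x+iy_1)=e^{|A|\sigma\theta'}U_{A,\theta'}+o(1).
\end{equation}
Since $\log(\hgt(z)/y)\le2\ell$, the same formula gives, throughout the range,
\[
|Z|\ll\prod_\omega\exp\bigl(-|\rho(z_\omega)|\hgt(z_\omega)/\ell\bigr)\le1.
\]
Let $M_\omega=\min(\hgt(z_\omega),\ell)$. Combine the last bound with \eqref{eq:dJ}, noting that the positive and negative parts of $\epsilon_\omega\rho$ have disjoint supports. This gives
\[
y|J_\pm'Z|\ll\sum_\omega M_\omega,\qquad y^2|\Delta Z|=\frac{4y^2|J_+'J_-'Z|}{\ell^2}\ll\frac1{\ell^2}\Bigl(\sum_\omega M_\omega+\sum_{\omega\ne\omega'}M_\omega M_{\omega'}\Bigr).
\]
By \eqref{eq:tail}, $\E M_\omega\ll\log\ell$, and so $\Psi'=o(1)$. For $\omega\neq\omega'$ and $1\le Y\le Y'\le\ell$, Lemma \ref{lem:pair} and \eqref{eq:tail} give
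\[
\mathbb P(M_\omega>Y,\ M_{\omega'}>Y')\ll\min(Y^{-2},1/Y')\le Y^{-1}Y'^{-1/2}.
\]
Hence $\E[M_\omega M_{\omega'}]\ll\sqrt\ell\log\ell$, and $\E[y^2|\Delta Z|]=o(1/\ell)$. By \eqref{eq:green}, $\Psi(u_1)=\Psi(u_0)+o(1)$. Now use \eqref{eq:ends}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
Expand the product in $\square(U_{\theta'}-\lambda U_\theta)$, and apply Lemma \ref{lem:ode} to each term with $W=U_{A^c,\theta}$. We get
\[
\square(U_{\theta'}-\lambda U_\theta)=\square(U_\theta)\sum_A\lambda^{|A|}(-\lambda)^{|A^c|}+o(1)=o(1).
\]
The second claim is Lemma \ref{lem:ode} with $r=0$ and $W=\overline{U_\theta}$.
\end{proof}

\subsection{Independence of the halves}
\begin{prop}\label{prop:halves}
Let $g_1,\dots,g_k\in\cA$ be nonconstant and pairwise unrelated, let $I_1,\dots,I_k$ be Eichler integrals, and fix $y_1,\dots,y_k>0$. Then
\[
\int_{\Z_p}\prod_{\nu=1}^k\exp\Bigl(\frac i{\ell_{I_\nu}}\re I_\nu\Bigl(\frac{g_\nu(t)+iy_\nu}q\Bigr)\Bigr)dt\longrightarrow\prod_{\nu=1}^ke^{-\sigma(I_\nu)}.
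\]
\end{prop}
\begin{proof}
Let $U_{\nu,\theta}$ belong to $I_\nu$. Fix $\eps$, and take $\delta$ small enough for Proposition \ref{prop:multi} with any of the $g_\nu$ in the role of $g_0$. Divide $[0,1-\eps]$ into finitely many intervals $[\theta,\theta']$ of length at most $\delta$. By Lemma \ref{lem:basic} and Propositions \ref{prop:multi} and \ref{prop:uniform}, in the integral $\int\prod_\nu U_{\nu,\theta'}(g_\nu(t)/q)\,dt$ we may replace the factors one at a time by $e^{-\sigma(I_\nu)(\theta'-\theta)}U_{\nu,\theta}$, with error $o(1)$. Descending to $\theta=0$ gives
\begin{equation}\label{eq:trunc}
\int\prod_\nu U_{\nu,1-\eps}(g_\nu(t)/q)\,dt\longrightarrow\prod_\nu e^{-(1-\eps)\sigma(I_\nu)}.
\end{equation}

It remains to restore the middle portion. Put $U_\nu^*(x)=\exp(i\re I_\nu(x+iy_\nu/q)/\ell_{I_\nu})$. By Proposition \ref{prop:uniform},
\[
\limsup_{n\to\infty}\int_0^1|U_{\nu,1}-U_{\nu,1-\eps}|^2dx\le2\eps\sigma(I_\nu).
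\]
By \eqref{eq:near} and \eqref{eq:tail}, this stays true if $U_{\nu,1}$ is replaced by $U^*_\nu$ and $x$ by $\lfloor qx\rfloor/q$. Outside a set of arbitrarily small measure, $\Z_p$ is a finite union of discs on which $g_\nu$ multiplies all distances by a nonzero constant. On these discs the law of $g_\nu(t)$ is at most a constant multiple of Haar measure. Therefore
\[
\lim_{\eps\to0}\limsup_{n\to\infty}\int|U_\nu^*-U_{\nu,1-\eps}|(g_\nu(t)/q)\,dt=0.
\]
Let $\eps\to0$ in \eqref{eq:trunc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each normalized symbol we shall write $\re(wX(b))$ as a sum of two terms of the kind in Proposition \ref{prop:halves}. Their numerators will be rational multiples of $b$ and of $1/b$, and their values of $\sigma$ will add up to $\Lambda(w)$. On substituting $b=R_\nu(t)$, admissibility makes the $2k$ numerators pairwise unrelated, and the theorem follows.

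(a) Let $I=\tau(\overline{\chi_1})f_{\chi_1,\chi_2}/\pi i$ and $c=Mq$. Taking $z=(-d+i)/c$ in \eqref{eq:S},
\[
S_{\chi_1,\chi_2}(a,c)=I\Bigl(\frac{a+i}c\Bigr)-\psi(d)\,I\Bigl(\frac{-d+i}c\Bigr).
\]
After splitting $\Z_p$ into finitely many discs, which preserves admissibility, we may assume that $\psi(d)$ is constant. We may also fix the class of $q$ modulo $M$. Then, modulo $1$,
\[
\frac ac\equiv\frac{b/M}q+\beta,\qquad-\frac dc\equiv\frac{-1/(Mb)}q+\beta'
\]
with fixed $\beta,\beta'\in M^{-1}\Z$. A rational translate of an Eichler integral is again one. It has the same $\sigma$, since $\int U_1\to e^{-\sigma}$ by Proposition \ref{prop:uniform}. Finally, the substitution $(a',c')\mapsto(\overline da',dc')$ modulo $q_1q_2$ multiplies $\kappa_{\chi_1,\chi_2}(a',c')$ by $\psi(d)$. So
\[
\sigma(-\psi(d)wI)=\sigma(wI)=\tfrac3\pi\av|\re(w\kappa_{\chi_1,\chi_2})|.
\]

(b) We may take $w$ real. Let $I(z)=-i\sum_{m\ge1}\log(1-e(mz))$, so that $I'=\frac\pi{12}(E_2-1)$. The transformation law of the Dedekind $\eta$-function at $z=(-d+i)/q$, where $bd\equiv1\pmod q$, gives
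\begin{equation}\label{eq:eta}
\pi s(b,q)=\re I\Bigl(\frac{-1/b+i}q\Bigr)-\re I\Bigl(\frac{b+i}q\Bigr).
\end{equation}
Here $\sigma(\pm wI/\pi)=|w|/4\pi$.

(c) Let $I(z)=2\pi i\int_{i\infty}^zf$, and let $N_0$ be the part of $N$ prime to $p$. Choose integers with $a\equiv b\pmod q$ and $adN_0-b'q=1$. For large $n$ the matrix $(\begin{smallmatrix}aN_0&b'\\qN_0&dN_0\end{smallmatrix})$ represents an Atkin--Lehner involution. It multiplies $f$ by a fixed sign $\epsilon$ and sends $\infty$ to $a/q$. Hence
\[
\langle b/q\rangle_f=I\Bigl(\frac{b+iN_0^{-1/2}}q\Bigr)-\epsilon\,I\Bigl(\frac{-1/(N_0b)+iN_0^{-1/2}}q\Bigr),
\]
and $\sigma(\pm wI)=4\pi^2\|f\|^2|w|^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:iff}}
If $g,h\in\Q(t)$ and $g'/h'$ is constant, then $g=rh+\beta$ with $r,\beta\in\Q$. A nonconstant $R$ is always unrelated to $1/R$. So the tuple is admissible when no identity \eqref{eq:relation} holds, and Theorem \ref{thm:main} applies.

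Conversely, suppose that \eqref{eq:relation} holds for the indices $1,2$. Group the four series $R_1$, $-1/R_1$, $R_2$, $-1/R_2$ into classes under rational affine equivalence. Series in different classes are unrelated. Each class has at most one member coming from each $R_\nu$, and some class has two members.

In each class take a member whose derivative has least valuation, and divide it by a suitable integer prime to $p$. This gives $g\in\cA$ such that every member of the class is $rg+u/D$, with $r,u,D\in\Z$, $r\neq0$ and $p\nmid D$. Modulo $1$,
\[
\frac{rg(t)+u/D}q\equiv r\,\frac{g(t)}q+\beta+O(1/q),\qquad\beta=-\frac{u\overline q}D,\quad q\overline q\equiv1\pmod D.
\]
Pass to a subsequence on which these $\beta$ are constant modulo $1$. For the function $I$ in \eqref{eq:eta}, $\re I$ is odd in $x$. By \eqref{eq:near}, up to an error bounded in probability,
\[
\re I\Bigl(\frac{rg(t)+u/D+i}q\Bigr)=\pm\re I(|r|z\pm\beta),\qquad z=\frac{g(t)+i}q,
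\]
where $\pm$ is the sign of $r$. The function $I(|r|z\pm\beta)$ is an Eichler integral. Its $\kappa$ is everywhere positive, because $E_2^*$ slashed by any matrix in $GL_2^+(\Q)$ has positive constant term.

Add the terms within each class and apply Proposition \ref{prop:halves}. (A class whose sum is cuspidal contributes $o(\ell)$ in probability, by the same proposition.) The characteristic function of $(s(R_1(t),q),s(R_2(t),q))/\ell$ at $(w_1,w_2)\in\R^2$ tends to
\[
\exp\Bigl(-\frac3\pi\sum_{\text{classes}}\av|w_1\kappa_1+w_2\kappa_2|\Bigr).
\]
For each class, $\kappa_\nu$ is real and nowhere zero if the class has a member coming from $R_\nu$, and is zero otherwise. In a class with two members, the inequality $\av|\kappa_1\pm\kappa_2|\le\av|\kappa_1|+\av|\kappa_2|$ is strict for at least one sign. So the limit law is not the product of its marginals. \qed

\section{Remarks on Iwasawa theory}\label{sec:iwasawa}
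Let $p$ be odd, and let $\zeta$ run over the roots of unity in $\Z_p$ up to sign. Ferrero and Washington \cite{FW} proved that $\mu=0$ for abelian number fields by studying the joint distribution of the fractions $\zeta a/q$. The maps $a\mapsto\zeta a$ form an admissible tuple on each residue disc of units, so Theorem \ref{thm:main} gives the joint law of the modular symbols at these fractions.

Greenberg's conjecture that $\mu=0$ for an elliptic curve was proved for all but finitely many $p$ by Geng and Zhai \cite{GZ}. For a given $p$ it calls for information about the same symbols \emph{modulo $p$}. We obtain no result of that kind. The middle portion removed in \eqref{eq:trunc} is small compared with the whole symbol, but it is not negligible modulo $p$.

\end{document}
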